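\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title[A short proof of a projection pursuit bound]
{A short proof of Meckes's bound \\ for graphical projection pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Meckes gave an explicit bound on the probability that a random
one-dimensional projection of $n$ points in $\R^d$ is farther than $\epsilon$
from Gaussian in the bounded-Lipschitz distance. We give a short, elementary
and self-contained proof of her theorem, with the same constants and the same
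range of $\epsilon$. For a Gaussian direction, the integrated variance of the
empirical distribution function of the projected data is an average of
differences of Euclidean lengths, and this can be bounded in one line. The
argument needs no Stein's method, moments of random orthogonal matrices,
Fourier analysis, or nets of test functions. It also improves the exponent in
the tail bound from order $d\epsilon^5/B^2$ to order $d\epsilon^2/B$, where $B$
bounds the second moments of the projections.
\end{abstract}

\maketitle

\section{Introduction}

Projection pursuit looks for structure in high-dimensional data by examining
low-dimensional projections, and it usually rates a direction by how far the
projected data are from Gaussian. One reason for this rating is that a
blindly chosen direction tends to produce a Gaussian picture. To make this
precise, for $x_1,\ldots,x_n\in\R^d$ and any $v\in\R^d$ write
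\[
\mu_n^v:=\frac1n\sum_{i=1}^n\delta_{\inprod{v}{x_i}}.
\]
Distances between probability measures on $\R$ are measured by
\[
d_{BL}(\mu,\nu):=\sup_{\|f\|_{BL}\le1}\left|\int f\,d\mu-\int f\,d\nu\right|,
\qquad \|f\|_{BL}:=\|f\|_\infty+\operatorname{Lip}(f).
\]
Throughout, $d\ge2$ and $\theta$ is a uniform random point of $\s^{d-1}$. The
following result is the background for this paper; see Sudakov \cite{Sud} for
an earlier theorem of the same kind.

\begin{thm}[Diaconis--Freedman \cite{DF}]
Consider a sequence of data sets with $n,d\to\infty$, and let $I,J$ be
independent and uniform in $\{1,\ldots,n\}$. If $|x_I|^2/d\to\sigma^2>0$ and
$\inprod{x_I}{x_J}/d\to0$ in probability, then
$d_{BL}(\mu_n^\theta,\n(0,\sigma^2))\to0$ in probability.
\end{thm}

Meckes \cite{Mec09} found a version for a single data set. Let $\sigma>0$
satisfy $\frac1n\sum_i|x_i|^2=\sigma^2d$, and let $A$ and $B$ be numbers for
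which
\begin{equation}\label{lengths}
\frac1n\sum_{i=1}^n\big|\sigma^{-2}|x_i|^2-d\big|\le A
\end{equation}
and
\begin{equation}\label{orths}
\frac1n\sum_{i=1}^n\inprod{\xi}{x_i}^2\le B\qquad\text{for every }\xi\in\s^{d-1}.
\end{equation}

\begin{thm}[Meckes {\cite[Theorem 3]{Mec09}}]\label{main}
Assume \eqref{lengths} and \eqref{orths}, and put $c_1=48\sqrt\pi$ and
$c_2=3^{-2}2^{-16}$. Whenever
\begin{equation}\label{range}
B\ge\epsilon\ge\max\left(\left[\frac{3\cdot2^6\pi B}{\sqrt{d-1}}\right]^{2/5},
\frac{2(A+2)}{d-1}\right),
\end{equation}
one has
\[
\P\left[d_{BL}(\mu_n^\theta,\n(0,\sigma^2))>\epsilon\right]\le
\frac{c_1\sqrt B}{\epsilon^{3/2}}\exp\left[-\frac{c_2(d-1)\epsilon^5}{B^2}\right].
\]
\end{thm}

The original proof treats the average of $\mu_n^\theta$ by an infinitesimal
form of Stein's method, which requires the fourth moments of a Haar orthogonal
matrix. It then controls the fluctuations by L\'evy's lemma, truncation,
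piecewise linear approximation of the test functions, and a union bound.
Meckes's later papers \cite{Mec12a,Mec12b} cover projections of higher rank,
and rely on Stein's method and Dudley's entropy bound. Related estimates in
other metrics are due to Bobkov \cite{Bob03,Bob10}, to Dasgupta, Hsu and Verma
\cite{DHV}, and to Reeves \cite{Ree}, who uses Gaussian smoothing, relative
entropy and Talagrand's transportation inequality.

The aim here is an elementary proof of Theorem \ref{main}. We prove the
following statement, from which Theorem \ref{main} follows by arithmetic.

\begin{thm}\label{new}
Assume \eqref{lengths} and \eqref{orths}, and put $\delta:=(\sigma^2B/d)^{1/5}$.
For every $u>0$,
\[
\P\left[d_{BL}(\mu_n^\theta,\n(0,\sigma^2))>
\frac{3A}{2d}+\frac83\,\delta+\sqrt{\frac{2B}{d}}+u\right]
\le\exp\left[-\frac{du^2}{2\pi^2B}\right].
\]
\end{thm}

\medskip

{\bf Remarks:}
\begin{enumerate}
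\item In the range \eqref{range}, the proof gives a stronger bound than
Theorem \ref{main}:
\begin{equation}\label{better}
\P\left[d_{BL}(\mu_n^\theta,\n(0,\sigma^2))>\epsilon\right]
\le\exp\left[-\frac{d\epsilon^2}{2^{16}B}\right].
\end{equation}
We do not claim that the exponent $1/5$ in $\delta$ is optimal. For bounded $A$
and $B$, chaining gives a better one \cite{Mec12b}.

\item The proof turns on identity \eqref{energy} below, an instance of the
classical relation between the Cram\'er distance and the energy distance
\cite{SR}. The closest earlier work is that of Bobkov, Chistyakov and G\"otze
\cite[Proposition 4.1]{BCG}. Using Plancherel's formula and an Edgeworth
expansion, they obtain the right side of \eqref{energy} as the leading term for
spherical directions. Identities of this type, followed by Taylor expansion,
also underlie the recent results of Hu \cite{Hu} and Klartag \cite{Kla} on
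log-concave measures. The observation made here is that no expansion is needed
for Theorem \ref{main}. The crude inequality \eqref{crude}, which uses nothing
about the lengths of the $x_i$, already reaches the threshold in \eqref{range}.

\item Three other ideas are borrowed. Gaussian directions, with a Gaussian
mixture as the intermediate measure, appear in \cite{DHV,Ree}. Applying
concentration to the distance itself, and not to one test function at a time,
is done in \cite{Mec12a}. Lemma \ref{conc} and its proof are due to Maurey and
Pisier \cite{Pis}. We include that proof so that the argument depends on no
outside result.
\end{enumerate}

Inequality \eqref{better} also improves the lower bound of \cite{Mec09} on the
time that a random search needs to find a non-Gaussian projection.

\begin{cor}\label{wait}
Assume \eqref{lengths}, \eqref{orths} and \eqref{range}. Draw directions
$\theta_1,\theta_2,\ldots$ independently and uniformly from $\s^{d-1}$, and let
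$T_\epsilon$ be the first $j$ for which
$d_{BL}(\mu_n^{\theta_j},\n(0,\sigma^2))>\epsilon$. Then
$\E T_\epsilon\ge\exp\left[2^{-16}d\epsilon^2/B\right]$.
\end{cor}

\section{Proofs}

Let $g$ and $g'$ be independent $\n(0,\frac1dI_d)$ vectors. We take
$\theta=g/|g|$. Put
\[
\bar\mu:=\E\mu_n^g=\frac1n\sum_{i=1}^n\n\left(0,\frac{|x_i|^2}{d}\right),
\]
a measure with second moment $\sigma^2$. Write $F_g$ and $\bar F=\E F_g$ for
the distribution functions of $\mu_n^g$ and $\bar\mu$. By the Cauchy--Schwarz
inequality, \eqref{orths} gives
\begin{equation}\label{first}
\frac1n\sum_{i=1}^n|\inprod{v}{x_i}|\le\sqrt B\,|v|\qquad\text{for all }v\in\R^d.
\end{equation}

Two lemmas are needed. The first is the main point of the paper.

\begin{lemma}\label{var}
$\displaystyle\int_\R\Var F_g(t)\,dt\le\sqrt{\frac{2B}{\pi d}}
\le\frac45\sqrt{\frac Bd}$.
\end{lemma}

\begin{proof}
Let $X=x_I$ and $X'=x_J$, where $I$ and $J$ are uniform indices, independent of
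each other and of $g,g'$. Then
\begin{align*}
\Var F_g(t)&=\bar F(t)\big(1-\bar F(t)\big)-\E\big[F_g(t)\big(1-F_g(t)\big)\big]\\
&=\P\big[\inprod{g}{X}\le t<\inprod{g'}{X'}\big]
-\P\big[\inprod{g}{X}\le t<\inprod{g}{X'}\big].
\end{align*}
Integrating over $t$ gives
$\E\big(\inprod{g'}{X'}-\inprod{g}{X}\big)_+-\E\big(\inprod{g}{X'-X}\big)_+$.
Given $X$ and $X'$, both variables in parentheses are centered Gaussians. The
positive part of a $\n(0,s^2)$ variable has mean $s/\sqrt{2\pi}$, so
\begin{equation}\label{energy}
\int_\R\Var F_g(t)\,dt=\frac1{\sqrt{2\pi d}}\,
\E\left[\sqrt{|X|^2+|X'|^2}-|X-X'|\right].
\end{equation}
The quantity in brackets vanishes if $X'=0$. Otherwise it equals
\begin{equation}\label{crude}
\frac{2\inprod{X}{X'}}{\sqrt{|X|^2+|X'|^2}+|X-X'|}
\le\frac{2\,|\inprod{X}{X'}|}{|X'|}.
\end{equation}
By \eqref{first}, the right side has mean at most $2\sqrt B$ given $X'$.
\end{proof}

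The second lemma is the usual Gaussian concentration inequality.

\begin{lemma}[Maurey--Pisier \cite{Pis}]\label{conc}
If $\Psi:\R^d\to\R$ is $L$-Lipschitz and $u>0$, then
\[
\P\big[\Psi(g)>\E\Psi(g)+u\big]\le\exp\left[-\frac{2du^2}{\pi^2L^2}\right].
\]
\end{lemma}

\begin{proof}
Suppose first that $\Psi$ is smooth, and let $g_s=g\sin s+g'\cos s$. Then
$\Psi(g)-\Psi(g')=\int_0^{\pi/2}\inprod{\nabla\Psi(g_s)}{\dot g_s}ds$, and each
pair $(g_s,\dot g_s)$ has the law of $(g,g')$. Jensen's inequality, applied in
$g'$ and then in $s$, gives
\[
\E e^{\lambda(\Psi(g)-\E\Psi(g))}\le\E e^{\lambda(\Psi(g)-\Psi(g'))}
\le\E e^{\frac{\pi\lambda}2\inprod{\nabla\Psi(g)}{g'}}
\le e^{\pi^2\lambda^2L^2/(8d)}.
\]
The resulting bound extends to every $L$-Lipschitz $\Psi$ by mollification. Now
use Markov's inequality with $\lambda=4du/(\pi^2L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
We compare $\n(0,\sigma^2)$ with $\bar\mu$, then $\bar\mu$ with $\mu_n^g$, and
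finally $\mu_n^g$ with $\mu_n^\theta$.

\medskip

For $0<a\le b$, the density of $\n(0,b^2)$ is at least $a/b$ times the density
of $\n(0,a^2)$. The two measures therefore share mass $a/b$, and their distance
is at most $2(1-a/b)$. This bound also holds for $a=0$, since $d_{BL}\le2$.
Hence
\[
d_{BL}\big(\n(0,r^2\sigma^2),\n(0,\sigma^2)\big)\le
\begin{cases}2(1-r)\le2(1-r^2),&0\le r\le1,\\
2(1-1/r)\le r^2-1,&r\ge1.\end{cases}
\]
Apply this with $r_i^2=|x_i|^2/(\sigma^2d)$. The numbers $r_i^2-1$ have average
zero, so by \eqref{lengths} their positive and negative parts each have average
at most $A/(2d)$. Averaging over $i$ gives
\begin{equation}\label{anneal}
d_{BL}\big(\bar\mu,\n(0,\sigma^2)\big)\le\frac{3A}{2d}.
\end{equation}

Next, let $\|f\|_{BL}\le1$ and $M>0$, and let $f_M$ be the function that equals
$f$ on $[-M,M]$ and is constant on $(-\infty,-M]$ and on $[M,\infty)$. Then
$|f-f_M|\le2$, and integration by parts gives
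$\int f_M\,d(\mu_n^g-\bar\mu)=-\int_{-M}^Mf'\,(F_g-\bar F)\,dt$. Therefore
\[
d_{BL}(\mu_n^g,\bar\mu)\le\int_{-M}^M|F_g-\bar F|\,dt
+2\,(\mu_n^g+\bar\mu)\big(\R\setminus[-M,M]\big).
\]
Take expectations, using the Cauchy--Schwarz inequality and Lemma \ref{var} for
the first term and Chebyshev's inequality for the second. With
$M=\frac52\sigma\delta^{-1/2}$, and since $\sigma\sqrt{B/d}=\delta^{5/2}$,
\begin{equation}\label{mean}
\E\,d_{BL}(\mu_n^g,\bar\mu)\le
\left(2M\cdot\frac45\sqrt{\frac Bd}\right)^{1/2}+\frac{4\sigma^2}{M^2}
=2\delta+\frac{16}{25}\,\delta\le\frac83\,\delta.
\end{equation}

Finally, \eqref{first} shows that $d_{BL}(\mu_n^v,\mu_n^w)\le\sqrt B\,|v-w|$
for all $v,w\in\R^d$. The function
\[
\Psi(v):=d_{BL}(\mu_n^v,\bar\mu)+\sqrt B\,\big||v|-1\big|
\]
is thus $2\sqrt B$-Lipschitz. Because $|g-\theta|=\big||g|-1\big|$, we also have
$d_{BL}(\mu_n^\theta,\bar\mu)\le\Psi(g)$. By \eqref{mean} and the bound
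$\E\big||g|-1\big|\le\E\big||g|^2-1\big|\le\sqrt{2/d}$,
\[
\E\Psi(g)\le\frac83\,\delta+\sqrt{\frac{2B}d}.
\]
Lemma \ref{conc} and \eqref{anneal} now give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $d_{BL}\le2$, we may assume $\epsilon\le2$. Summing \eqref{orths} over an
orthonormal basis gives $\sigma^2\le B$. By \eqref{range}, we have
$A/d\le\epsilon/2$ and $B^2/d\le\epsilon^5/600^2$, because
$3\cdot2^6\pi>600$. Using $600^2>12^5$ and $B\ge\epsilon$, we get
\[
\frac{3A}{2d}\le\frac34\,\epsilon,\qquad
\frac83\,\delta\le\frac83\cdot\frac\epsilon{12}=\frac29\,\epsilon,\qquad
\sqrt{\frac{2B}d}\le\frac{\sqrt2\,\epsilon^2}{600}\le\frac\epsilon{200}.
\]
As $\frac34+\frac29+\frac1{200}+\frac1{50}<1$ and $2\pi^2\cdot50^2<2^{16}$,
Theorem \ref{new} with $u=\epsilon/50$ yields \eqref{better}. This implies the
stated bound, because $\epsilon\le\min(B,2)$ gives
$c_1\sqrt B\,\epsilon^{-3/2}\ge c_1/\epsilon\ge1$ and
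$\epsilon^3/B\le\epsilon^2<3^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wait}]
The time $T_\epsilon$ is geometric, and its success probability is the left
side of \eqref{better}. Its mean is the reciprocal of that probability.
\end{proof}

\bigskip

{\bf Remark:} The number of points plays no role in these arguments. They apply
to any random vector $X\in\R^d$ with $\E|X|^2=\sigma^2d$, once averages over $i$
are read as expectations. Also, the test functions enter only through the
separate bounds $\|f\|_\infty\le1$ and $\operatorname{Lip}(f)\le1$, so the
results hold for the larger version of $d_{BL}$ used in \cite{Mec12a,Mec12b}.

\end{document}
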